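\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}
\def\la{\langle}\def\ra{\rangle}
\def\bb{\mathbf{b}}\def\t{\mathbf{t}}
\def\Uh{\widehat{\mathfrak{U}}}\def\Ud{\dot{\mathbf{U}}}
\def\Bh{\widehat{\mathbf{B}}}\def\Bd{\dot{\mathbf{B}}}
\def\H{\mathbf{H}}\def\D{\mathbf{D}}\def\A{\mathbb{A}}
\def\P{\mathcal{P}}\def\F{\mathfrak{F}}\def\Rel{\mathfrak{N}}
\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}\def\rk{\mathrm{rk}\,}\def\wt{\mathrm{wt}}
\def\ub{{\underline{\beta}}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Canonical bases of loop algebras at positive level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The canonical basis of a quantized Kac--Moody algebra is not confined to one half of the algebra. It descends to the integrable highest weight modules, and it extends to the modified form of the whole algebra \cite{L}. Most of its applications use these two facts.

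Let $\mathfrak g$ be the Kac--Moody algebra of a star-shaped diagram. Using perverse sheaves on the moduli of coherent sheaves on a weighted projective line $X$, Schiffmann \cite{S} defined an algebra $\Uh$ with a canonical basis $\Bh$. He identified it with a completed half of the quantum loop algebra of $\mathfrak g$ when $\mathfrak g$ is finite or affine. For $\mathfrak g$ finite he conjectured that $\Bh$ is compatible with integrable representations. In all other cases the loop algebra is not a Kac--Moody algebra; it is toroidal when $\mathfrak g$ is affine. To our knowledge, no basis with positivity properties has been constructed for these algebras in a representation of positive level, or in an algebra containing both halves.

We construct both, for every $X$ and every level $l\geq 1$. By the quantum loop algebra we mean the Drinfeld double $\D$ of the composition algebra of $X$ \cite{BS,DJX}. Our results are Theorems~\ref{T:main} and~\ref{T:mod}.
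\begin{enumerate}
\item[i)] There is an algebra $\Ud_l$ whose smooth modules are exactly the smooth integrable $\D$-modules of level $l$. It has a bar-invariant basis $\Bd_l$ with structure constants in $\mathbb N[v,v^{-1}]$, which contains the nonzero images of $\Bh$. This basis is indexed by decreasing chains $(\g_k)_{k\in\mathbb Z}$ of classes of sheaves, running from a class of rank $l$ to $0$.
\item[ii)] Each vector bundle $W$ of rank $l$ defines a nonzero integrable $\D$-module $M(W)$ with a canonical basis, on which $\Bd_l$ acts positively. The basis $\Bh$ descends to each of the principal subspaces which exhaust $M(W)$.
\end{enumerate}
In particular this gives positive canonical bases at all positive levels for the quantum toroidal algebras of types $D_4,E_6,E_7,E_8$. When $\mathfrak g$ is finite, every irreducible integrable highest weight module of positive level is of the form $M(W)$.

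The main point is that at level $l$ the negative half of $\D$ is determined by the positive half. Weights of level $l$ correspond to classes $w$ of rank $l$. On the weight space $w$, the constant sheaf $\bb_\g$ acts by zero unless $\g\leq w$, and $\bb_w$ acts by an invertible operator $S$. The negative half is generated by the operators $S^{-1}\bb_{w-\tau\b}$, where $\tau$ is the twist by the canonical bundle. The commutation relations between the two halves turn out to be the Riemann--Roch theorem. The relations inside the negative half hold for a different reason: a relation which failed would behave like a cusp form whose $L$-function has a pole. Thus $\Ud_l$ is a localization of a quotient of $\Uh$, and it inherits positivity from $\Uh$.

Several ideas come from earlier work. For $\widehat{\mathfrak{sl}}_2$, the vanishing of a power of the current and the semi-infinite construction are due to Lepowsky--Primc and Feigin--Stoyanovsky \cite{LP,FS}. They were quantized by Ding--Miwa and Ding--Feigin \cite{DM,DF}. The definition of $\Ud_l$ imitates that of affine $q$-Schur algebras \cite{L2}, and the argument with $L$-functions imitates Godement--Jacquet \cite{GJ}.

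We also need a parametrization of $\Bh$, which serves here as a tool. Its labels are the Jordan types of nilpotent Higgs sheaves \cite{Bo}. For curves without weights, Yuan \cite{Y} has shown by other methods that the simple Eisenstein sheaves form a basis of the spherical Hall algebra, and has related them, conditionally, to the nilpotent cone. We use the stratification of Steinberg stacks studied for $\mathbb P^1$ by Schiffmann and Yang \cite{SY}. It takes the place of the Fourier transform in Lusztig's inductive arguments.

We do not prove that $M(W)$ is irreducible when $\mathfrak g$ is of infinite type. Nor do we prove that $\Ud_l$ acts faithfully on smooth modules; we show that the kernel is spanned by a subset of $\Bd_l$.

Section~2 fixes notation, and Sections~3 and~4 concern $\Uh$. The algebra $\Ud_l$ and the main theorem appear in Section~5. The proof occupies Sections~6 to~8, the last of which constructs the modules $M(W)$. Section~9 contains examples.

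\section{Coherent sheaves and the algebra $\Uh$}

\paragraph{\textbf{2.1. Weighted projective lines.}}
Let $X$ be a weighted projective line \cite{GL} over a finite field $k$. Its weights $p_1,\dots,p_N\geq2$ are prime to the characteristic and are attached to a set $\Lambda$ of rational points. Let $K$ be the Grothendieck group and $K^+$ the set of classes of sheaves, which contains all classes of positive rank. Write $\a\leq\b$ if $\b-\a\in K^+$. Let $\delta$ be the class of an ordinary point and $\aleph$ the set of classes of simple sheaves supported on $\Lambda$. We identify a line bundle with its class. The letter $\eta$ always denotes the class of a torsion sheaf.

Put $\tau=\cdot\otimes\omega_X$. The Euler form is unimodular, and
$$\la\a,\b\ra=-\la\b,\tau\a\ra,\qquad \la\a,\delta\ra=\rk\a .$$
Its symmetrization is written $(\,,\,)$. A class $\a$ of positive rank is that of a vector bundle if and only if $\la\a,\sigma\ra\geq0$ for all $\sigma\in\aleph$.

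Let $\mathcal M_\a$ be the stack of sheaves of class $\a$ over $\bar k$. It is smooth of dimension $-\la\a,\a\ra$, and connected by Lemma~\ref{L:taut}. The letter $U$ denotes a quasi-compact open substack. We often use the following boundedness property:
\begin{equation}\label{E:bd}
\text{the classes of subsheaves of members of $U$ lie in $F-\mathbb N\delta$, with $F$ finite.}
\end{equation}
In particular these classes contain no infinite increasing chain.

\medskip
\paragraph{\textbf{2.2. Perverse sheaves.}}
Let $\ub=(\b_1,\dots,\b_s)$ be a sequence in $K^+$. Let $Fl_\ub$ be the smooth stack of flags $F_1\subset\dots\subset F_s=E$ with $[F_i/F_{i-1}]=\b_i$. Let $L_\ub$ be the direct image of its perverse constant sheaf of weight zero under the projective map $F_\bullet\mapsto E$. Let $\P$ be the set of simple perverse sheaves occurring in these complexes, and $V_\ub(P)$ the graded multiplicity space of $P$ in $L_\ub$. This is the set $\P$ of \cite{S}, because a generic sheaf of any class is filtered by line bundles and simple torsion sheaves.

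Put $\A=\mathbb Z[v,v^{-1}]$, $\nu=v^{-1}$ and $q=\nu^2$. Let $\Uh_\A[\a]$ be the module of sums $\sum c_P\bb_P$, with $c_P\in\A$ and $P$ on $\mathcal M_\a$, which are finite on each $U$. Its topology is defined by the kernels of the restrictions to the $U$. Induction makes $\Uh_\A=\bigoplus_\a\Uh_\A[\a]$ a topological algebra with basis $\Bh=\{\bb_P\}$ and structure constants in $\mathbb N[v,v^{-1}]$. Verdier duality defines its bar involution. Let $\Uh$ be the same algebra with coefficients in $\mathbb C(v)$.

The constant sheaf on $\mathcal M_\a$ gives an element $\bb_\a$, which we set to be zero for $\a\notin K^+$. Subsheaves are written on the right, so the class of $L_\ub$ is $m_\ub=\bb_{\b_s}\cdots\bb_{\b_1}$. A closed subspace is called \emph{based} if it is topologically spanned by a subset of $\Bh$.

\section{The first step of a perverse sheaf}

\paragraph{\textbf{3.1. Steinberg stacks.}}
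Call a class in cohomology or Borel--Moore homology \emph{pure} if its Frobenius weight is the lowest one allowed in its degree (for cohomology we only consider smooth stacks). Pure Borel--Moore classes restrict onto the pure classes of an open substack, and the kernel comes from the pure classes of the complement.

Fix a tilting bundle $\bigoplus T_i$. The next lemma is a variant of a theorem of Heinloth \cite{He}, proved by the diagonal method of \cite{Be}.

\begin{lem}\label{L:taut}
The pure part of $H^*(U)$ is generated by the Chern classes of the complexes $R\Hom(T_i,\mathcal F)$, where $\mathcal F$ is the universal sheaf.
\end{lem}
\begin{proof}
Choose a bundle $V$ which generates all $F\in U$ and satisfies $\Ext^1(V,F)=0$. Replace $V$ by $V^{\oplus n}$ with $n\gg0$. Then the smooth variety $Y$ of quotients $V\to F$ with $F\in U$ has the same cohomology as $U$ in any prescribed range. It is open in a projective Quot scheme $\overline Y$.

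Let $R_{y'}$ be the kernel at $y'\in\overline Y$. For $y\in Y$ we have $\Ext^1(R_{y'},F_y)=0$, so the spaces $\Hom(R_{y'},F_y)$ form a vector bundle on $\overline Y\times Y$. Its canonical section vanishes transversally along the diagonal of $Y$. By tilting, its class in $K$-theory is a combination of the $R\Hom(T_i,R)^\vee\boxtimes R\Hom(T_j,\mathcal F)$.

Let $x$ be a pure class supported on one component of $Y$, and let $\widetilde Y$ be a smooth projective alteration of the closure of this component. The pullback of $x$ extends to $\widetilde Y$. Multiply the extension by the top Chern class of our bundle and push forward to $Y$. The result is a nonzero multiple of $x$, and it is a polynomial in the required classes.
\end{proof}

Fix $U$ and sequences $\ub,\ub'$, padded with zeros to have the same length. Let $Z$ be the stack of sheaves in $U$ with flags $F,F'$ of types $\ub,\ub'$. Then $\Ext^*_U(L_\ub,L_{\ub'})=H_*^{BM}(Z)$, and composition is convolution \cite[\S8.6]{CG}. By the decomposition theorem and purity \cite{BBD}, the pure part of this space surjects onto
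\begin{equation}\label{E:symb}
\prod_{P|_U\neq0}\Hom(V_\ub(P),V_{\ub'}(P)),
\end{equation}
compatibly with composition.

The \emph{position} $A$ of $(F,F')$ is the collection of classes $[F_i\cap F'_j]$. It defines a finite stratification $Z=\bigsqcup Z_A$. Filtered sheaves have no $\Ext^2$, so $Z_A$ is open in an iterated vector bundle stack over the product of the stacks of its bigraded pieces $gr_{ij}$. Hence $Z_A$ is smooth, and its pure cohomology is generated by the Chern classes attached to the $gr_{ij}$. In particular, Frobenius acts on the pure part of $H_*^{BM}(Z)$ with powers of $|k|$ as eigenvalues.

Order the positions lexicographically by rank and degree, first of $\sum_i[F_i\cap F_i']$ and then of $\sum_{i,j}[F_i\cap F'_j]$. Specialization to another stratum increases the position. A \emph{lift} of a pure class on $Z_A$ is a pure class on $Z$ which is supported on $Z_A$ and greater strata, and which restricts to the given class. Any choice of lifts spans the pure part of $H_*^{BM}(Z)$. Lifts supported on $\overline{Z_A}$ always exist.

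\begin{lem}\label{L:fact}
Let $G$ be either of the flags $G_i=F_i+F'_i$ or $G_i=F_i\cap F'_i$, and let $\underline\g$ be its type on $Z_A$. Every pure class on $Z_A$ has a lift which is a sum of morphisms factoring through $L_{\underline\g}$.
\end{lem}
\begin{proof}
The flag $G$ puts $gr_{ij}$ at the level $g(i,j)$, where $g=\min$ or $g=\max$ respectively. Let $B$ and $C$ be the positions of $(F,G)$ and $(G,F')$. At a point of $Z_A$, choose a bifiltered injective resolution $I=\bigoplus I_{ij}$ of $E$. Let $\mathcal E^{F},\mathcal E^{F,G},\dots$ be the subcomplexes of $\mathrm{End}(I)$ preserving the indicated flags. Up to shift, these are the tangent complexes of the corresponding stacks.

If $i'>i$ and $j'>j$, then $g(i',j')>g(i,j)$. So each block $\Hom(I_{ij},I_{i'j'})$ which preserves $G$ also preserves $F$ or $F'$, and the sequence
$$0\to\mathcal E^{F,F'}\to\mathcal E^{F,G}\oplus\mathcal E^{G,F'}\to\mathcal E^G\to0$$
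is exact. Thus $Z_A$ is open in $Z_B\times_{Fl_{\underline\g}}Z_C$, and this fibre product is transversal along $Z_A$.

Each $gr_{ij}$ with $i\neq j$ is a bigraded piece of $(F,G)$ or of $(G,F')$. The $gr_{ii}$ are obtained from these and from the flag $F$ by subtraction in $K$-theory. So every pure class on $Z_A$ is a sum of products $xy$, with $x$ and $y$ pure classes on $Z_B$ and $Z_C$. Extend $x$ and $y$ to the closures and convolve them.

Consider a triple $(F,G,F')$ in the fibre product of the closures. If $G$ is not the flag built from $F$ and $F'$, then $\sum[F_i\cap F'_i]$ is greater than on $Z_A$. If it is, then the classes $[F_i\cap F'_j]$ are at least those of $A$, with equality throughout only over $Z_B\times Z_C$. By transversality, the convolution is a lift of $xy$.
\end{proof}

\medskip
\paragraph{\textbf{3.2. Weights.}}
Let $\wt(P)$ be the set of first steps $\b_1$ of the sequences with $V_\ub(P)\neq0$.

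\begin{prop}\label{P:cr}
i) The set $\wt(P)$ has a greatest element $\kappa(P)$.

ii) Let $\g\neq0$. Let $\mathcal S\subset\P$ be a set such that, for each $\rho>0$, one of the two classes $\g\pm\rho$ is a weight of no member of $\mathcal S$. If $P\in\mathcal S$ and $\g\in\wt(P)$, then $\bb_P$ occurs in $\bb_Q\bb_\g$ for a unique $Q\in\P$. It occurs with coefficient $1$, and no other member of $\mathcal S$ occurs in this product.
\end{prop}
\begin{proof}
Given two weights of $P$, take a pure morphism between corresponding complexes $L_\ub$ which is nonzero on the multiplicity spaces of $P$. Lemma~\ref{L:fact}, with $G=F+F'$, produces a weight dominating both. Now (\ref{E:bd}) gives i).

For ii), let $L$ be a finite sum of complexes $L_\ub$. Let $V(P)$ be the multiplicity space of $P$ in the induction $L*\mathbf 1_\g$, over a large $U$. On a stratum where $F_1\neq F'_1$ we have $[F_1+F'_1]=\g+\rho$ and $[F_1\cap F'_1]=\g-\rho$ with $\rho>0$. By Lemma~\ref{L:fact}, the classes of this stratum have lifts acting by zero on $V(P)$ for all $P\in\mathcal S$.

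The closed substack $\{F_1=F_1'\}$ is open in a vector bundle stack over the product of $\mathcal M_\g$ and the Steinberg stack of $L$. Its pure classes are therefore induced from $\Ext^*(L,L)\otimes H^*(\mathcal M_\g)$, both factors being taken over suitable quasi-compact open sets. So this graded algebra surjects onto $\prod_{P\in\mathcal S}\mathrm{End}\,V(P)$.

Cutting by an idempotent, we may replace $L$ by the sum of its distinct simple summands $Q$. The algebra is then nonnegatively graded, and its degree zero part is a product of copies of the ground field, indexed by the $Q$. A graded semisimple quotient is a quotient of this degree zero part. This gives the uniqueness and multiplicity one statements. The shift is zero by the relative hard Lefschetz theorem.
\end{proof}

Apply ii) with $\g=\kappa(P)$ and $\mathcal S=\{P':\kappa(P')=\g\}$, and put $\ub(P)=(\kappa(P),\ub(Q))$. This recursion stops by (\ref{E:bd}), and $\ub(P)$ determines $P$. In particular $P$ is self-dual. For sequences without zeros, write $\ub'>\ub$ if $\b_i'>\b_i$ at the first index where they differ. Put $\bb_\ub=\bb_P$ if $\ub=\ub(P)$, and $\bb_\ub=0$ if there is no such $P$. Then
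\begin{equation}\label{E:tri}
\bb_Q\bb_\g=\bb_{(\g,\ub(Q))}+\sum_{\kappa(P)>\g}c_P\bb_P,\qquad m_\ub=\bb_\ub+\sum_{\ub'>\ub}c_{\ub'}\bb_{\ub'}.
\end{equation}
By (\ref{E:bd}), increasing chains of flag types on $U$ are finite. So $\bb_\ub-m_\ub$ lies in the closed span of the $m_{\ub'}$ with $\ub'>\ub$.

A \emph{polyhedron} will mean a set $C=\mathrm{conv}(F)-\mathbb R_{\geq0}\delta$, with $F\subset K$ finite and $0\in F$. Let $J_w$ be the closed left ideal generated by the $\bb_\g$ with $\g\not\leq w$. Let $I(C)$ be the one generated by the $\bb_\g$ with $\g\notin C$.

\begin{cor}\label{C:based}
The ideals $J_w$ and $I(C)$ are based, already over $\A$. They are spanned by the $\bb_P$ with $\kappa(P)\not\leq w$, respectively with $\wt(P)\not\subset C$.
\end{cor}
\begin{proof}
For $J_w$ use (\ref{E:tri}). For $I(C)$ one inclusion is clear. Suppose that $\g_0\in\wt(P)\setminus C$. Choose a real linear form $\phi$, injective on $K$, with $\phi(\delta)>0$ and $\phi(\g_0)>\max_C\phi\geq0$. For each $P'$ let $\g(P')$ be the weight maximizing $\phi$. Apply Proposition~\ref{P:cr} ii) to $\{P':\g(P')=\g(P)\}$. It shows that $\bb_P$ equals $\bb_Q\bb_{\g(P)}$ minus terms $\bb_{P'}$ with larger $\phi(\g(P'))$. On each $U$ the iteration of this step stops.
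\end{proof}

\section{The Hall algebra and the Riemann--Roch relation}

\paragraph{\textbf{4.1. Traces.}}
Choose the half Tate twist so that $[1](\frac12)$ has trace $|k|^{-1/2}$. Give $P$ the Weil structure coming from its single occurrence in $L_{\ub(P)}$. By (\ref{E:symb}), the Frobenius eigenvalues on $V_\ub(P)$ in each degree are those of the corresponding twisted shift.

Let $k_n/k$ be the extension of odd degree $n$. It follows that the trace of Frobenius over $k_n$ is a continuous algebra homomorphism from $\Uh_\A$ to the Hall algebra of functions, with $q\mapsto|k_n|$. The product of functions is
$$fg=\nu^{\la|f|,|g|\ra}f\circ g,\qquad (f\circ g)(E)=\sum_{F\subset E}f(E/F)g(F),$$
where $|f|$ is the class of $f$. Finitely many simple perverse sheaves have linearly independent traces for $n\gg0$. So identities in $\Uh$ may be checked on functions.

The element $1_\a=v^{\la\a,\a\ra}\bb_\a$ is the constant function $1$. Put
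$$\t=\sum_\eta1_\eta,\qquad\t_\g=\sum_\eta q^{\la\g,\eta\ra}1_\eta .$$
Define $e_\a$ by $\sum1_\a=(\sum e_\a)\circ\t$. It is the characteristic function of the vector bundles of class $\a$. For $f$ homogeneous and supported on bundles, put
\begin{equation}\label{E:Phi}
\Phi(f)=\t\circ f\circ\t_{|f|}^{-1}=\sum_\eta\Phi_\eta(f).
\end{equation}
This is the function on bundles $E\mapsto\sum f(E')$, the sum being over subsheaves $E'\subset E$ of full rank.

Let $\H\subset\Uh$ be the subalgebra generated by the $1_\eta$ and the $e_L$, for $L$ a line bundle. It is dense. Indeed, a bundle of class $r[\mathcal O]+d\delta$ is a sum of bundles $\mathcal O(j)$, and its characteristic function is proportional to an ordered monomial in the $e_{\mathcal O(j)}$. Any bundle $E$ has a unique subsheaf whose class is that of $\pi^*\pi_*E$, where $\pi:X\to\mathbb P^1$. So each $e_\a$ is of the form $\Phi_\eta(e_{r[\mathcal O]+d\delta})$, and hence all $1_\a$ lie in the closure of $\H$.

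\medskip
\paragraph{\textbf{4.2. The double.}}
Green's coproduct $\Delta f(A,B)$ is $v^{\la A,B\ra}$ times the average of $f$ over the extensions $0\to B\to E\to A\to0$. We write $\Delta a=\sum a'\otimes a''$. It is multiplicative for the product $(a\otimes b)(c\otimes d)=\nu^{(|b|,|c|)}ac\otimes bd$. It is adjoint to the product for the pairing $\{f,g\}=\sum f(E)g(E)/|\mathrm{Aut}\,E|$. We have
\begin{equation}\label{E:cop}
\Delta\bb_\g=\sum_{x+y=\g}\nu^{\la y,x\ra}\bb_x\otimes\bb_y,\qquad
\Delta e_\b=e_\b\otimes1+\sum_\eta\theta_{\b,\eta}\otimes e_{\b-\eta}\quad(\rk\b=1).
\end{equation}
The second formula is a formal consequence of the first and of the definition of $e_\b$. Here $\theta_{\b,\eta}$ is a polynomial in the $1_{\eta'}$, and $\theta_{\b,0}=1$.

We use the following facts from \cite{BS}. They are proved over each finite field by formulas uniform in $q$, so they hold over $\mathbb C(v)$. We have $\H=\H^{vb}\otimes\H^{tor}$, where the factors are generated by the $e_L$ and by the $1_\eta$. Moreover
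\begin{equation}\label{E:tor}
\H^{tor}=\bigotimes_i\mathbf U_v^+(\widehat{\mathfrak{sl}}_{p_i})\otimes\mathbb C(v)[z_1,z_2,\dots].
\end{equation}
The Chevalley generators are the $1_\sigma$ for $\sigma\in\aleph$, and $z_n$ is primitive of class $n\delta$. The $1_\sigma$ and the $1_{n\delta}$ also generate $\H^{tor}$. So $1_{n\delta}$ is indecomposable, $\{z_n,1_{n\delta}\}\neq0$, and $\tau z_n=z_n$.

Adjoin elements $K_\a$ with $K_\a aK_\a^{-1}=\nu^{(\a,|a|)}a$. Put
$$\sum a_1\otimes a_2=\sum a'K_{|a''|}\otimes a'',\qquad\{aK_\a,bK_\b\}=\nu^{(\a,\b)}\{a,b\}.$$
The double $\D$ is generated by the extended algebra $\H$ and a second copy $a\mapsto a^-$ of it, subject to $K_\a^-=K_{-\a}$ and
\begin{equation}\label{E:D}
\sum\{a_2,b_1\}\,a_1^-b_2=\sum\{a_1,b_2\}\,b_1a_2^-.
\end{equation}
It is generated by the $K_\a$ and the $\mathfrak{sl}_2$-pairs $(1_\sigma,1_\sigma^-)$ and $(e_L,e_L^-)$. For fixed $L$, the elements $e_{L+j\delta}$ and $e^-_{L+j\delta}$ are, up to scalars and Cartan factors, the Drinfeld generators of a copy of $\mathbf U_v(\widehat{\mathfrak{sl}}_2)$ \cite{Kap,BS}.

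\medskip
\paragraph{\textbf{4.3. Riemann--Roch.}}

\begin{prop}
Let $b\in\H[\g]$ and $\a\in K$, and write $x=|b'|$, $y=|b''|$. Then
\begin{equation}\label{E:RR}
\sum v^{\la x,y\ra}\{b'',1_y\}\,1_{\a-x}\circ b'=q^{\la\g,\a\ra}\sum v^{\la x,y\ra}\{b',1_x\}\,\tau(b'')\circ1_{\a-\tau y}.
\end{equation}
Equivalently,
\begin{equation}\label{E:RR2}
\sum\nu^{-\la y,\a-\tau\g\ra}\{b'',\bb_y\}\,\bb_{\a-x}b'=\sum\nu^{\la x,\a-\g\ra}\{b',\bb_x\}\,\tau(b'')\bb_{\a-\tau y}.
\end{equation}
\end{prop}
\begin{proof}
The sums converge by (\ref{E:bd}). For $E$ of class $\a$ and $G$ of class $\g$ we have $|\Hom(G,E)|=q^{\la\g,\a\ra}|\Hom(E,\tau G)|$. Multiply by $b(G)/|\mathrm{Aut}\,G|$, sum over $G$, and sort the morphisms by their image. This gives (\ref{E:RR}). Substituting the normalizations gives (\ref{E:RR2}).
\end{proof}

\begin{cor}\label{C:S}
Let $b\in\Uh[\g]$ and $w'=w+\tau\g-\g$. Then
$$J_{w'}b\subset J_w,\qquad\bb_{w'}b\equiv\tau(b)\bb_w\pmod{J_w}.$$
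\end{cor}
\begin{proof}
By density we may assume that $b$ is a word in the generators of $\H$. For the inclusion we must show that $\bb_{\a-\g}b\in J_w$ when $\a-\tau\g\not\leq w$. The right side of (\ref{E:RR2}) lies in $J_w$, because $\a-\tau y\geq\a-\tau\g$. Consider a term on the left with $y\neq0$. It satisfies $\a-\tau x\not\leq w$. Its factor $b'$ has fewer letters $e_L$, or as many of them and smaller total torsion degree. So we conclude by induction.

For the congruence take $\a=w+\tau\g$. By what precedes, only the term $y=0$ on the left and the term $x=0$ on the right survive modulo $J_w$.
\end{proof}

\medskip
\paragraph{\textbf{4.4. Whittaker functionals.}}
Let $W_1,\dots,W_s$ be sheaves over $k$ with injections $\iota_i:W_{i+1}\to\tau W_i$. Consider sheaves $E=E^1\supset\dots\supset E^{s+1}=0$ with isomorphisms $E^i/E^{i+1}\simeq W_i$. They define classes $\xi_i\in\Ext^1(W_i,W_{i+1})=\Hom(W_{i+1},\tau W_i)^*$. Fix a nontrivial additive character $\psi$ of $k$, and set
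$$Wh(f)=\sum_{E^\bullet}\psi\Big(\sum_i\xi_i(\iota_i)\Big)\frac{f(E)}{|\mathrm{Aut}\,E^\bullet|}.$$
This is a continuous functional on $\Uh_\A$. Let $Wh'$ be the functional defined by $W_2,\dots,W_s$.

\begin{lem}\label{L:Wh}
We have $Wh(f\circ1_\g)=0$ unless $W_1$ has a subsheaf of class $\g$. If $\g=[W_1]$ then $Wh(f\circ1_\g)=Wh'(f)$.
\end{lem}
\begin{proof}
The sum runs over pairs $(E^\bullet,F)$ with $F\subset E$. Suppose that $F\cap E^2\neq0$. Let $G=F\cap E^{i+1}$ be the last nonzero intersection, so that $G$ embeds in $W_{i+1}$. Modify $E$ by Baer sum with classes in $\Ext^1(E/E^{i+1},G)$. This leaves unchanged $E/F$ and the $\xi_j$ with $j\neq i$. It changes $\xi_i$ by an arbitrary class coming from $\Ext^1(W_i,G)$. Since $\iota_i|_G\neq0$, these pairs contribute zero.

In the remaining pairs $F$ embeds in $W_1$. If $\g=[W_1]$, these are exactly the pairs with $E=E^2\oplus F$.
\end{proof}

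\begin{cor}\label{C:adm}
We have $\bb_\ub\neq0$ if and only if $\b_{i+1}\leq\tau\b_i$ for all $i$. If the $W_i$ above have classes $\b_i$, then $Wh(\bb_\ub)\neq0$.
\end{cor}
\begin{proof}
The condition is necessary, because $J_{\tau\g}\bb_\g\subset J_\g$. If it holds, suitable $W_i$ can be built as direct sums. By Lemma~\ref{L:Wh}, $Wh(m_\ub)\neq0$ and $Wh(m_{\ub'})=0$ for $\ub'>\ub$. Hence $Wh(\bb_\ub)=Wh(m_\ub)\neq0$.
\end{proof}

\section{The algebra $\Ud_l$}

\paragraph{\textbf{5.1. Definition.}}
Fix $l\geq1$, and let $w$ run over the classes of rank $l$. By Corollary~\ref{C:S}, the space $\bigoplus_w(\Uh/J_w)\varepsilon_w$ is an algebra, in which the $\varepsilon_w$ are orthogonal idempotents and
$$b\,\varepsilon_w=\varepsilon_{w+\tau\g-\g}\,b\,\varepsilon_w\qquad\text{for }b\in\Uh[\g].$$
The element $S$ given by $S\varepsilon_w=\bb_w\varepsilon_w$ satisfies $Sb=\tau(b)S$ and $\tau(S)=S$. We define $\Ud_l$ by inverting $S$:
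$$\Ud_l\,\varepsilon_w=\varinjlim_n\ (\Uh/J_{\tau^{-n}w})\,S^{-n}\varepsilon_w .$$
The transition maps are right multiplication by $\bb_{\tau^{-n-1}w}$. The same construction works over $\A$.

By (\ref{E:tri}) and Corollary~\ref{C:adm}, the transition maps send the basis element $\bb_\ub$ to the basis element $\bb_{(\tau^{-n-1}w,\ub)}$. We obtain in the limit a basis $\Bd_l$, which is topological at each stage $n$. To $\bb_\ub S^{-n}\varepsilon_w$ we attach the chain
$$\g_k=w\quad(k<-n),\qquad\g_k=\tau^{-k}\b_{k+n+1}\quad(k\geq-n).$$

\medskip
\paragraph{\textbf{5.2. Modules.}}
A $\D$-module has \emph{level} $l$ if $M=\bigoplus_{\rk w=l}M_w$, where $K_\a$ acts on $M_w$ by $\nu^{-\la\a,w\ra}$. Thus $K_\delta=\nu^l$. It is \emph{smooth} if each vector $u$ satisfies:
\begin{enumerate}
\item[a)] the map $b\mapsto bu$ is continuous on each $\H[\a]$, with $M$ discrete;
\item[b)] for each $r$, we have $\H[\a]u=0$ when $\rk\a\leq r$ and $\deg\a\gg0$;
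\item[c)] $e_L^-u=0$ when $\deg L\ll0$.
\end{enumerate}
The action of $\H$ then extends to $\Uh$. Such a module is \emph{integrable} if the $1_\sigma,1_\sigma^-,e_L,e_L^-$ act locally nilpotently and $\bb_\g$ acts by zero for all $\g$ of sufficiently large rank. The last condition is the analogue of the vanishing of a power of the current in \cite{LP,DM}.

A $\Ud_l$-module $M=\bigoplus\varepsilon_wM$ is \emph{smooth} if a) and b) hold with $\Uh$ in place of $\H$.

\begin{theo}\label{T:main}
Let $X$ be any weighted projective line and let $l\geq1$.

i) The basis $\Bd_l$ is indexed by the chains $\cdots\geq\g_k\geq\g_{k+1}\geq\cdots$ in $K^+$ which equal a fixed class of rank $l$ for $k\ll0$ and equal $0$ for $k\gg0$. It is fixed by a bar involution, and its structure constants lie in $\mathbb N[v,v^{-1}]$. It contains all the nonzero elements $\bb_PS^n\varepsilon_w$.

ii) The category of smooth $\Ud_l$-modules is isomorphic to the category of smooth integrable $\D$-modules of level $l$. The isomorphism preserves the underlying space, its weights and the action of $\H$.

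iii) An element of $\Ud_l$ acts by zero on all these modules if and only if each element of $\Bd_l$ occurring in it does.
\end{theo}

Statement i) follows from the construction and from the formula
$$(bS^{-n})(b'S^{-m})=b\,\tau^{-n}(b')\,S^{-n-m}.$$
We prove ii) in Sections~6 and~7, and iii) in Section~8.

\section{Proof of Theorem~\ref{T:main} ii): the negative half}

Let $M$ be a smooth $\Ud_l$-module. Define $K_\a$ as in 5.2, and put
$$\bb_\b^*=S^{-1}\bb_{w-\tau\b}\quad\text{on }M_w .$$
This operator is zero unless $\b\in K^+$, and $\bb_0^*=1$. For $\rk\b=1$, it kills any given vector when $\deg\b\ll0$.

\medskip
\paragraph{\textbf{6.1. Cross relations.}}
Let $\F$ be the free algebra on symbols $1_\eta$, for $\eta\neq0$, and $e_\b$, for all $\b$ of rank one. Give it the coproduct (\ref{E:cop}). Let $\Rel$ be the kernel of the obvious map $\F\to\H$, and define the pairing through this map. Write $\t^{-1}=\sum\chi_\eta$, so that $e_\b=\sum_\eta1_{\b-\eta}\circ\chi_\eta$. This formula and the operators $\bb_\b^*$ define an antihomomorphism $a\mapsto a^*$ from $\F$ to $\mathrm{End}\,M$. The sums involved are finite on each vector.

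\begin{lem}
For $a\in\F[\b]$ and $b\in\Uh[\g]$, with $x=|b'|$ and $y=|b''|$, we have
\begin{equation}\label{E:X}
\sum\nu^{\la y,y\ra-(\b,y)}\{a'',b''\}\,a'^*b'K_y=\sum\nu^{\la x,x\ra-(\g,x)}\{a',b'\}\,b''a''^*K_{-x}.
\end{equation}
\end{lem}
\begin{proof}
First let $b\in\H$. Apply (\ref{E:RR2}) to $M_w$ with $\a=w+\tau\g-\tau\b$, and multiply by $S^{-1}$. We get
$$\sum\nu^{-\la\b,y\ra}\{b'',\bb_y\}\,\bb^*_{\b-y}b'K_y=\sum\nu^{\la\b,x\ra-(\g,x)}\{b',\bb_x\}\,b''\bb^*_{\b-x}K_{-x}.$$
This is (\ref{E:X}) for $a=\bb_\b$. Put $a^\dagger=\nu^{\la|a|,|a|\ra}K_{|a|}a^*$ and $K_\a^\dagger=K_\a$. This is again an antihomomorphism, and (\ref{E:X}) becomes
\begin{equation}\label{E:X2}
\sum\{a_2,b_2\}\,a_1^\dagger b_1=\sum\{a_1,b_1\}\,b_2a_2^\dagger .
\end{equation}
Since $\{\,,\,\}$ is a Hopf pairing, the validity of (\ref{E:X2}) for all $b$ passes from two elements $a$ to their product. So it holds for each summand $1_{\b-\eta}\circ\chi_\eta$ of $e_\b$.

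Fix $b$ and a vector $u$. For $\deg\eta\gg0$, all terms of (\ref{E:X}) for this summand vanish on $u$. Indeed, when its rank one factor is starred, that factor kills the vector which it meets. Otherwise the factor is paired with $b$. A nonzero pairing would require a sheaf in the bounded support of $b$ to have a large torsion subsheaf (on the left side), or a rank one quotient of very negative degree (on the right side). Hence (\ref{E:X}) holds for $e_\b$, and so for all $a\in\F$.

For fixed $a$ and $u$, only finitely many classes $x,y$ contribute, and each term is continuous in $b$. So the identity extends to $b\in\Uh$.
\end{proof}

Now take $b=\bb_\g$ in (\ref{E:X}) and move the $K$'s to the left. An operator $\bb_\rho$ with target $M_w$ equals $\bb^*_{w-\tau\rho}S$. Substitute this, put $\a=w-\tau\g+\tau\b$, and cancel $S$. With $x=|a'|$ and $y=|a''|$, the result is
$$\sum\nu^{-\la y,\a-\tau\b\ra}\{a'',\bb_y\}\,a'^*\bb^*_{\a-x}=\sum\nu^{\la x,\a-\b\ra}\{a',\bb_x\}\,\bb^*_{\a-\tau y}\tau(a'')^*.$$
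This is (\ref{E:RR2}) read backwards. Write $a\equiv c$ when $a^*=c^*$. We have shown that \emph{the relation} (\ref{E:RR}) \emph{holds modulo $\equiv$ for every $b\in\F$.}

\medskip
\paragraph{\textbf{6.2. Relations in the negative half.}}

\begin{prop}
Every $R\in\Rel$ satisfies $R\equiv0$.
\end{prop}
\begin{proof}
Pairing one tensor factor of $\Delta R$ with an element of $\Uh$ gives again an element of $\Rel$. We use this in each step.

\emph{Step 1: rank zero.} We argue by induction on the degree. Let $\g=|R|$. By induction, (\ref{E:RR}) with $\a=\g$ shows that $R$ is congruent to a multiple of $\tau(R)\circ1_{\g-\tau\g}$. This is zero unless $\tau\g=\g$, that is, unless $\g=n\delta$.

In that case the generator $1_{n\delta}$ does not occur in $R$, since it is indecomposable. So $R$ is congruent to a polynomial in the $1_\sigma$ and in lifts of the $z_m$ with $m<n$. The only defining relations of (\ref{E:tor}) of class $n\delta$ are the commutators $[z_m,z_{n-m}]$. But (\ref{E:RR}) for $b=z_m$ and $\a$ torsion says that $z_m$ commutes with all $1_\eta$ modulo $\equiv$. Hence $R\equiv0$.

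\emph{Step 2: commuting torsion past $e_\b$.} Let $z$ be one of the primitive elements $1_\sigma,z_n$. Put $c=\{z,1_{|z|}\}$ and $\g=\tau^{-1}|z|$. Let $Q$ multiply the class $\a$ by $q^{\la\g,\a\ra}$. For $b=\tau^{-1}z$, the relation (\ref{E:RR}) reads
$$\Big(\sum1_\a\Big)\circ(b+c)\equiv Q\Big((z+c)\circ\sum1_\a\Big).$$
Let $e=\sum e_\b$, so that the rank zero and rank one parts of $\sum1_\a$ are $\t$ and $e\circ\t$. Comparing these two parts and cancelling $Q(\t)$ gives $e\circ Q(z+c)\equiv Q(z+c)\circ Q(e)$. That is,
\begin{equation}\label{E:He}
z\circ e_\b\equiv q^{\la\b,|z|\ra}e_\b\circ z+c\,\big(q^{\la\b+|z|,|z|\ra}-1\big)\,e_{\b+|z|}.
\end{equation}
The same identity holds in $\H$. As $\H=\H^{vb}\otimes\H^{tor}$, it remains to treat the $R$ which are combinations of words in the $e_\b$.

Let $R$ be such an element, of class $\g$ and rank $r$, and assume the result in lower rank. Define $\Phi(R)$ by (\ref{E:Phi}). The factors $R''$ are words in the $e_\b$. So the rank $r$ part of (\ref{E:RR}) reads $\t\circ R\equiv R^\flat\circ\t_\g$, where all components of $R^\flat$ have class at most $\tau\g$. Therefore
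\begin{equation}\label{E:entire}
\Phi_\eta(R)\equiv0\qquad\text{for }\deg\eta>r\deg\omega_X .
\end{equation}

\emph{Step 3: rank one.} We must show that $e_\b\equiv0$ if $m=\la\b,\sigma\ra<0$ for some $\sigma\in\aleph$. Iterating (\ref{E:He}) with $z=1_\sigma$ gives
$$\Phi_{n\sigma}(e_{\b-n\sigma})\equiv\prod_{i=1}^n\frac{q^{m-n+i}-1}{q^i-1}\ e_\b .$$
The coefficient is nonzero and $e_{\b-n\sigma}\in\Rel$. So (\ref{E:entire}) applies for $n\gg0$.

\emph{Step 4: rank $r\geq2$.} Let $T$ be the span of the words $e_{L_1}\circ\dots\circ e_{L_r}$, and let $\overline\Rel$ be the image of $\Rel\cap T$ modulo $\equiv$. Let $\zeta_i$ be $q^{i-1}$ times the operator on $T$ which adds $\delta$ to $L_i$. By (\ref{E:He}), a twisted commutator with $z_n$ acts as a nonzero multiple of $\sum_i\zeta_i^n$. So symmetric polynomials in the $\zeta_i$ act on $\overline\Rel$. The components of $\Phi$ act on it as well.

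From (\ref{E:Phi}) we get $\Phi(R_1\circ R_2)=\sum_\eta q^{\la|R_1|,\eta\ra}\Phi(R_1)\circ\Phi_\eta(R_2)$. In rank one, $\Phi$ is now known to be the same as in $\H$. So $\Phi$ is induced by the operator on $T$ with matrix coefficients
$$\prod_i|\mathbb P\Hom(L_i,L_i')|\prod_{j<i}q^{\la L_j,L_i'-L_i\ra}.$$
This is the number of subsheaves with graded pieces $L_i$ in a filtered bundle with graded pieces $L'_i$. Separate the part of the quotient supported on $\Lambda$ from the rest. This gives a factorization $\Phi=\Phi^\Lambda\Phi^0$, where
$$\Phi^0=\prod_{i=1}^r\mathsf Z(\zeta_i),\qquad\mathsf Z(s)=\frac{(1-s)^{N-1}}{1-qs}.$$
Here $\mathsf Z$ is the zeta function of $\mathbb P^1\setminus\Lambda$.

The inverse of $\Phi^\Lambda$ is given by the M\"obius function of a lattice of subsheaves. That function vanishes unless the quotient is semisimple, so $(\Phi^\Lambda)^{-1}$ has finitely many nonzero components. They act on $\overline\Rel$, since $(\Phi^\Lambda)^{-1}=\Phi^0\Phi^{-1}$. By (\ref{E:entire}), there is thus an $m_0$ such that the homogeneous components $c_m(\zeta)$ of $\Phi^0$ kill $\overline\Rel$ for all $m\geq m_0$.

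At a common zero of these $c_m$, the series $\prod_i\mathsf Z(s\zeta_i)$ is a polynomial in $s$. If the zero is not the origin, choose $\zeta_i\neq0$ such that $q\zeta_i$ is not among the $\zeta_j$. Then $s=1/(q\zeta_i)$ is a pole, which is absurd. By the Nullstellensatz, a power of $\zeta_1\cdots\zeta_r$ kills $\overline\Rel$. But up to a scalar $\zeta_1\cdots\zeta_r$ is the twist by $\mathcal O(1)$, which maps $\Rel\cap T$ onto itself. Hence $\overline\Rel=0$.
\end{proof}

\medskip
\paragraph{\textbf{6.3. The action of $\D$.}}
The antihomomorphism $\dagger$ is now defined on the extended algebra $\H$. We let $a\mapsto a^-$ be its convolution inverse, so that, with $\epsilon$ the counit,
$$\sum a_1^-a_2^\dagger=\sum a_1^\dagger a_2^-=\epsilon(a).$$
On the torsion part it is obtained from the inverse of the antipode. On line bundles it is
$$e_L^-=-\sum_\eta(\theta_{L,\eta}K_{L-\eta})^-e_{L-\eta}^\dagger .$$
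This sum is finite on each vector, and it satisfies condition c) of 5.2. Extend multiplicatively to words. The result depends only on the image in $\H$, because the first equation determines $a^-$ by the induction used in Corollary~\ref{C:S}.

Convolving (\ref{E:X2}) on both sides with $a^-$ gives (\ref{E:D}); all sums are finite on each vector. So $M$ is a smooth $\D$-module of level $l$.

\medskip
\paragraph{\textbf{6.4. Integrability.}}
The $\bb_\g$, and hence the $e_\g$, vanish for $\rk\g>l$. The $1_\sigma$ are locally nilpotent by smoothness. The operator $(1_\sigma^-)^n$ is proportional to $S^{-1}1_{w-n\tau\sigma}$ on $M_w$, and
$$1_{w-n\tau\sigma}u=\sum_\eta e_{w-n\tau\sigma-\eta}\circ1_\eta\,u .$$
Only finitely many $\eta$ contribute. For $n\gg0$, none of the corresponding classes $w-n\tau\sigma-\eta$ is that of a bundle. So $1_\sigma^-$ is locally nilpotent.

Fix $L$, and put $E_j=e_{L+j\delta}$ and $F_j=e^-_{L+j\delta}$. Let $M'$ be the $\mathbf U_v(\widehat{\mathfrak{sl}}_2)$-module generated by a weight vector $u$. By the Serre relations, the vectors on which a given $E_j$ or $F_j$ acts nilpotently form a submodule. So $E_j$ is locally nilpotent on $M'$ for $j\gg0$, and $F_j$ is for $j\ll0$.

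Suppose that $E_i$ is locally nilpotent for all $i>j$. Let $M''$ be the quotient of $M'$ by its $E_j$-nilpotent vectors; then $E_j$ is injective on $M''$. Assume that $M''\neq0$. For $i>h$, the product $E_iE_h$ is a combination of products $E_aE_b$ with $b>h$. Applying maximal powers of the $E_h$ in decreasing order, we thus find $u'\neq0$ in $M''$ killed by all $E_i$ with $i>j$. Then $0=e_{(l+1)(L+j\delta)}u'$ is a nonzero multiple of $E_j^{l+1}u'$, a contradiction. So all $E_j$ are locally nilpotent.

Finally, suppose that $F_j$ is locally nilpotent. Then Lusztig's symmetry for $(E_j,F_j)$ acts on $M'$. It conjugates $E_{j-1}$ to $F_{j+1}$, up to a scalar and a Cartan factor \cite{Beck}. So all $F_j$ are locally nilpotent.

\section{Proof of Theorem~\ref{T:main} ii): integrable modules}

\begin{lem}\label{L:top}
Let $M\neq0$ be a smooth integrable $\D$-module of level $l$. Then $\bb_\g M_w=0$ unless $\g\leq w$, and $\bb_wM_w\neq0$ for some $w$.
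\end{lem}
\begin{proof}
Let $r$ be the greatest rank of a class $\g$ for which $\bb_\g$ acts nontrivially. Let $u\in M_w$, and let $\g$ be maximal among the classes of rank $r$ with $\bb_\g u\neq0$. By smoothness, (\ref{E:D}) holds on $u$ for $a=e_L$ and $b=\bb_{\g+L}$. All terms but one on each side vanish, because they involve a class of rank $r+1$ or a class greater than $\g$ acting on $u$. What remains is
$$\nu^{\la\g,L\ra}K_{-L}\bb_\g u=\nu^{\la L,\g\ra}\bb_\g K_Lu .$$
This means that $\la L,w-\g\ra=0$. Line bundles span $K$, so $\g=w$. Hence $r=l$, and the lemma follows.
\end{proof}

We recall a property of integrable $\mathbf U_v(\mathfrak{sl}_2)$-modules: a weight preserving linear map which commutes with $E$ also commutes with $F$. This holds because $E^n$ is a bijection from weight $-n$ to weight $n$.

Let $M$ be as in the lemma. Then $J_wM_w=0$. By Corollary~\ref{C:S}, the operator $S$ defined by $S|_{M_w}=\bb_w$ satisfies $Sb=\tau(b)S$, and clearly $SK_\a=K_{\tau\a}S$. By the property just recalled, $S$ also intertwines $1_\sigma^-$ and $e_L^-$ with their twists by $\tau$. So $\ker S$ and $\mathrm{coker}\,S$ are smooth integrable $\D$-modules on which $S$ acts by zero. By Lemma~\ref{L:top} they vanish. Thus $M$ is a smooth $\Ud_l$-module.

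The same property shows that the action of $\D$ is determined by the weights and the action of $\H$. So this construction is inverse to that of Section~6. In both categories the morphisms are the weight preserving $\H$-linear maps. This proves Theorem~\ref{T:main} ii). \qed

\section{Canonical bases of integrable modules}

\paragraph{\textbf{8.1. Universal modules.}}
Let $I^d\subset\Uh$ be the kernel of the restriction to the open substack of sheaves whose torsion has degree at most $d$. It is based. Since $\H=\H^{vb}\otimes\H^{tor}$ is dense, $I^d$ is also the closed left ideal generated by the $\H[\eta]$ with $\deg\eta>d$. For a polyhedron $C$, Corollary~\ref{C:S} gives, for every $\g$,
\begin{equation}\label{E:trans}
I(\tau C)\,\bb_\g\subset I(C)+J_\g,\qquad I^d\,\bb_\g\subset I^d+J_\g .
\end{equation}
We may therefore define a $\Ud_l$-module
$$M(w,C,d)=\varinjlim_n\ \Uh\big/\big(J_{\tau^{-n}w}+I(\tau^{-n}C)+I^d\big).$$
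It is a quotient of $\Ud_l\varepsilon_w$. By Corollary~\ref{C:based}, its kernel is spanned by a subset of $\Bd_l$.

\begin{lem}\label{L:sm}
If the basis element with chain $(\g_k)$ is nonzero in $M(w,C,d)$, then all $\g_k$ lie in $C$, and the $\g_k$ of rank zero have total degree at most $d$. The module $M(w,C,d)$ is smooth.
\end{lem}
\begin{proof}
All ideals in (\ref{E:trans}) are based, and $\bb_{(\g,\ub)}$ does not lie in $J_\g$. So (\ref{E:tri}) gives the two implications
$$\bb_\ub\in I(\tau C)\Rightarrow\bb_{(\g,\ub)}\in I(C),\qquad\bb_\ub\in I^d\Rightarrow\bb_{(\g,\ub)}\in I^d .$$
We also have $\bb_\ub\in I(C)$ if $\b_1\notin C$, and $\bb_\ub\in I^d$ if $\ub$ is torsion of total degree greater than $d$. The first assertion follows by induction.

At each stage $n$, therefore, finitely many $\bb_\ub$ of a given class survive. None survives when the rank is bounded and the degree is large. This gives smoothness.
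\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} iii)]
Let $u$ be a vector of weight $w$ in a smooth module. It is killed by some $I^d$. The identity $1_\g=\sum e_{\g-\eta}\circ1_\eta$ shows that the classes $\g$ with $\bb_\g u\neq0$ lie in some polyhedron $C$. So $\Ud_lu$ is a quotient of $M(w,C,d)$. The kernel of the action on smooth modules is thus the intersection of the kernels of the maps $\Ud_l\varepsilon_w\to M(w,C,d)$, and each of these is spanned by a subset of $\Bd_l$.
\end{proof}

\medskip
\paragraph{\textbf{8.2. The modules $M(W)$.}}
Let $W$ be a vector bundle over $k$, of class $w$ and rank $l\geq1$. Let $C(W)$ be the polyhedron spanned by the classes of its subsheaves. It contains no nonzero torsion class of $K^+$, so $I^0\subset I(C(W))$. Put $M(W)=M(w,C(W),0)$, and let $v_W$ be the image of $\varepsilon_w$. By 8.1 and Theorem~\ref{T:main}, this is the universal smooth integrable $\D$-module generated by a vector of weight $w$ such that
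$$\bb_\g v_W=0\qquad\text{for }\g\notin C(W).$$
Following \cite{FS}, we call the subspaces $\H\,S^nv_W$ \emph{principal}.

\begin{theo}\label{T:mod}
Let $X$ be any weighted projective line and $W\neq0$ a vector bundle.

i) The nonzero vectors $\dot\bb\,v_W$, for $\dot\bb\in\Bd_l$, are distinct and form a basis $\mathbf B(W)$ of $M(W)$. It is bar-invariant, and it is permuted by $S$.

ii) All elements of $\Bd_l$ act on $\mathbf B(W)$ with coefficients in $\mathbb N[v,v^{-1}]$. This includes the elements of $\Bh$ and the operators $\bb_\b^*$.

iii) For each $n\in\mathbb Z$, the nonzero vectors $\bb\,S^nv_W$ with $\bb\in\Bh$ form a basis of $\H\,S^nv_W$. These bases increase as $n\to-\infty$, and their union is $\mathbf B(W)$.

iv) Let $(W_k)_{k\in\mathbb Z}$ be a decreasing chain of subsheaves of $W$, equal to $W$ for $k\ll0$ and to $0$ for $k\gg0$. Then the chain $([W_k])$ labels an element of $\mathbf B(W)$. In particular $M(W)\neq0$.
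\end{theo}
\begin{proof}
Statements i)--iii) follow from 8.1 and Theorem~\ref{T:main} i). For iv), fix $n\gg0$. Let $Wh$ be the functional defined by the sheaves $\tau^kW_k$, for $k\geq-n$. The first of these is $\tau^{-n}W$. By Lemma~\ref{L:Wh}, $Wh$ vanishes on the $\A$-forms of $J_{\tau^{-n}w}$ and $I(\tau^{-n}C(W))$. By Corollary~\ref{C:adm}, it does not vanish on the basis element in question. So this element survives at every stage.
\end{proof}

\section{Examples}

\paragraph{\textbf{9.1. Level one.}}
Let $W$ be a line bundle. The classes in $K^+\cap C(W)$ are $0$ and the line bundles $L\leq W$. So Lemma~\ref{L:sm} and Theorem~\ref{T:mod} iv) determine $\mathbf B(W)$ exactly. It is indexed by the chains of line bundles $\cdots\geq L_{m-1}\geq L_m$, for $m\in\mathbb Z$, such that $L_k=W$ for $k\ll0$. For $X=\mathbb P^1$, the twists $\tau^kL_k$ have degrees which differ by at least two. We recover the semi-infinite monomials of \cite{FS}. For the weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, we obtain level one modules with positive bases over the four quantum toroidal algebras.

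\medskip
\paragraph{\textbf{9.2. Affine algebras.}}
Suppose that $\mathfrak g$ is of finite type. We may choose the tilting bundle $\bigoplus T_i$ so that its endomorphism algebra is the path algebra of an affine quiver. Then $\D$ is the corresponding quantum affine algebra \cite{BS}, with simple roots $\sigma_j$ defined by $\la T_i,\sigma_j\ra=\delta_{ij}$. For a dominant weight $\lambda\neq0$, put $W=\bigoplus_i(\tau T_i)^{\oplus\lambda_i}$.

\begin{prop}
The module $M(W)$ is the irreducible integrable module of highest weight $\lambda$.
\end{prop}
\begin{proof}
We have $-\la\sigma_j,w\ra=\lambda_j$, so $v_W$ has weight $\lambda$. The module $M(W)$ is graded by $K$, and the basis vector with chain $(\g_k)$ has degree
$$\mu=\sum_{k\geq0}\tau^k\g_k-\sum_{k<0}\tau^k(w-\g_k).$$
We have $\Hom(W,\tau^kW)=0$ for $k\geq1$. So for a subsheaf $F\subset W$,
$$\Ext^1(\tau^kF,W)=0\quad(k\geq0),\qquad\Hom(\tau^k(W/F),W)=0\quad(k<0).$$
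Moreover $\Hom(F,W)\neq0$ if $F\neq0$, and $\Ext^1(\tau^{-1}(W/F),W)\neq0$ if $F\neq W$. The resulting inequalities for the Euler form extend to $C(W)$ by convexity. Hence $\la\mu,w\ra>0$ for every basis vector other than $v_W$.

As $\la\sigma_j,w\ra\leq0$, no $\sigma_j$ is a degree, so $v_W$ is a highest weight vector. By integrability, the set of weights is invariant under the reflections in $\aleph$ and in the line bundles, and these generate the affine Weyl group. So $-(\lambda_j+1)\sigma_j$ is not a degree either. Thus $M(W)$ is a nonzero quotient of the irreducible module of highest weight $\lambda$.
\end{proof}

In this case, Theorem~\ref{T:mod} iii) is the compatibility of $\Bh$ with principal subspaces proposed in \cite[\S13]{S}.

\end{document}
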